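# Counting negative eigenvalues of the Robin Pauli operator with the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais, Frank, Goffeng, Kachmar and Sundqvist bounded from below the number of negative eigenvalues of the Pauli operator on a planar domain with Robin boundary conditions. Their proof uses the Atiyah–Patodi–Singer index theorem. We give a one-page proof of their bound in full generality. The trial functions are polynomials times one explicit weight, and their energy is negative because their density extends to a decaying subharmonic function outside the domain. We also give a short proof of their exact count for the disc.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2$ be a bounded, connected open set with smooth boundary $\Gamma=\Gamma_0\cup\dots\cup\Gamma_d$. We number the boundary curves so that $\Gamma_0$ is the outer one. For $j\ge1$, the curve $\Gamma_j$ encloses an open hole $\Omega_j$.

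Write $z=x_1+ix_2$, $r=|x|$, $D_R=\{r<R\}$ and $(a,b)^\perp=(-b,a)$. Let $n$ be the outer unit normal of $\Omega$, and let $\tau=n^\perp$ be the positively oriented unit tangent. For $\nabla^\perp\phi=(\nabla\phi)^\perp$ we have
$$\operatorname{curl}\nabla^\perp\phi=\Delta\phi,\qquad \tau\cdot\nabla^\perp\phi=\partial_n\phi .$$

Let $A\in C^\infty(\overline\Omega;\mathbb R^2)$, $B=\operatorname{curl}A$ and $g\in C^\infty(\Gamma;\mathbb R)$. The Robin realization of the component $(-i\nabla-A)^2-B$ of the Pauli operator is defined by the form
$$q(u)=\int_\Omega\big(|(\nabla-iA)u|^2-B|u|^2\big)\,dx+\int_\Gamma g|u|^2\,ds,\qquad u\in H^1(\Omega).$$
Let $N$ be the number of its negative eigenvalues, counted with multiplicity. Put
$$\Phi=\frac1{2\pi}\int_\Omega B\,dx,\qquad \alpha_j=\frac1{2\pi}\int_{\Gamma_j}(A\cdot\tau-g)\,ds .$$
In the notation of [5], $\alpha_j=\Phi_j-\Phi_{g,j}$.

### What was known

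**Theorem** (Fournais, Frank, Goffeng, Kachmar, Sundqvist [5, Theorem 1.1]). *One has*
$$N\ \ge\ -d+\sum_{j=0}^d\lceil\alpha_j\rceil. \tag{1}$$
*If $\Omega$ is a disc, $g=0$, and $B\ge0$ is radial and nonincreasing, then $N=\lceil\Phi\rceil$.*

Two proofs of (1) are given in [5], and we know of no other.

- The first reduces the problem to a Dirac operator on $\Gamma$. It then uses Calderón projectors, homotopy and relative index theorems, and the Atiyah–Patodi–Singer formula. For general $A$ it also requires computing an eta invariant.
- The second covers only $d=0$. It uses the Riemann mapping theorem with boundary regularity, and a trace formula from the scattering theory of the Benjamin–Ono equation. (Periodic trace formulas for that equation are developed in [6].)

### What is new

Our main contribution is an elementary proof of the two statements below, which together contain the whole theorem of [5].

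**Theorem 1.** *For all $\Omega$, $A$ and $g$ as above,*
$$N\ \ge\ \lceil\alpha_0\rceil+\sum_{j=1}^d\lfloor\alpha_j\rfloor .$$

This implies (1), because $\lfloor\alpha\rfloor\ge\lceil\alpha\rceil-1$. It improves (1) by one for each hole with $\alpha_j\in\mathbb Z$.

**Theorem 2.** *Let $\Omega=D_R$ and $g=0$. Let $B\ge0$ be radial, and put $b(r)=\int_0^rB(t)\,t\,dt$. If $r^2B(r)\le4b(r)$ for $0\le r\le R$, then $N=\lceil\Phi\rceil$.*

Every nonincreasing $B\ge 0$ satisfies the hypothesis, since then $r^2B\le 2b$.

The proofs use no index theory, conformal mapping or trace formula, and no result from [5]. Holes, arbitrary potentials $A$ and Robin data are handled in a single argument. Section 5 records two by-products: a further gain at integer flux, and a version for simply connected domains with no boundary regularity.

### The idea and its sources

Suppose that $d=0$ and $g=0$. Extend $B$ by zero, let $U$ be its logarithmic potential, and use the gauge $A=\nabla^\perp U$. For a polynomial $p(z)$, the energy density of $u=e^{-U}p$ is $\frac12\Delta|u|^2$. If $\deg p<\Phi$, this density has integral zero over the plane. Outside $\Omega$ there is no field, so the energy there is positive. The energy inside $\Omega$ is therefore negative.

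In the general case we treat $-g\,ds$ as a magnetic field carried by $\Gamma$. We also put a nonpositive field in each hole, to match the circulation of $A$ modulo $2\pi$.

The functions $e^{-U}p$ are those of Aharonov and Casher [1]. Their construction was extended to measure-valued fields in [4]. They were used as trial functions in the whole plane, for an anomalous magnetic moment, in [2].

The formula for the energy density (Lemma 3) is a classical identity of Bochner type. Colbois, Léna, Provenzano and Savo [3, Section 3] applied it to $z^me^{-Br^2/4}$ to bound the first Neumann eigenvalue in a constant field. They observed that $\int_\Omega\Delta|u|^2$ need not have the right sign, and they averaged over $m$. Our observation is that the sign is right on a whole space of polynomials once the field outside $\Omega$ is chosen nonpositive.

## 2. Tools

We use three textbook facts.

**Variational principle.** $N$ is the supremum of the dimensions of the subspaces of the form domain on which $q$ is negative definite.

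**Logarithmic potential.** Let $f$ be bounded and measurable with compact support, and let
$$U(x)=\frac1{2\pi}\int_{\mathbb R^2}\log|x-y|\,f(y)\,dy .$$
Then $U\in C^1(\mathbb R^2)$, $\Delta U=f$ in distributions, and $U$ is smooth on every open set where $f$ is smooth [7, Chapters 2 and 4]. Differentiating under the integral sign shows that, uniformly as $r\to\infty$,
$$r\,\partial_rU\to\frac1{2\pi}\int_{\mathbb R^2} f\,dx. \tag{2}$$

**Divergence theorem.** We apply it on smooth bounded open sets, to fields that are continuous up to the boundary and smooth inside with bounded divergence. This version follows from the usual one by moving the boundary slightly inwards and passing to the limit.

We also need one computation.

**Lemma 3.** *Let $\phi$ be real and smooth on an open set, let $p\ne0$ be a polynomial in $z$, and let $v=e^{-\phi}p$. Then*
$$|(\nabla-i\nabla^\perp\phi)v|^2-(\Delta\phi)|v|^2=\tfrac12\Delta|v|^2 .$$

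*Proof.* By continuity, it suffices to work near a point where $p$ does not vanish. There $p=e^{h+ik}$ with $h$ and $k$ real and harmonic, and the Cauchy–Riemann equations read $\nabla k=\nabla^\perp h$. Put $w=h-\phi$. Then $|v|=e^w$, $\Delta w=-\Delta\phi$, and
$$(\nabla-i\nabla^\perp\phi)v=(\nabla w+i\nabla^\perp w)\,v .$$
Both sides of the identity therefore equal $(2|\nabla w|^2+\Delta w)e^{2w}$. ∎

## 3. Proof of Theorem 1

Put $F=\alpha_0+\sum_{j=1}^d\lfloor\alpha_j\rfloor$. We must show that $N\ge\lceil F\rceil$, so we may assume $F>0$.

**Step 1: the weight.** Choose a real $\psi\in C^\infty(\overline\Omega)$ with
$$\psi=0\quad\text{and}\quad\partial_n\psi=g\qquad\text{on }\Gamma .$$
For example, set $\psi(y-t\,n(y))=-t\,g(y)$ for $y\in\Gamma$ and small $t\ge0$, and cut off. Let $U$ be the logarithmic potential of
$$f=\begin{cases}B-\Delta\psi&\text{in }\Omega,\\[2pt] -2\pi(\alpha_j-\lfloor\alpha_j\rfloor)/|\Omega_j|&\text{in }\Omega_j,\quad 1\le j\le d,\\[2pt] 0&\text{elsewhere.}\end{cases}$$
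By Green's theorem, $\int_\Omega f\,dx=\int_\Gamma(A\cdot\tau-g)\,ds=2\pi\sum_{j=0}^d\alpha_j$. Hence
$$\frac1{2\pi}\int_{\mathbb R^2}f\,dx=F,\qquad\text{and}\qquad f\le0\ \text{ outside }\Omega. \tag{3}$$
Set $\phi=U+\psi\in C^1(\overline\Omega)$. In $\Omega$ this function is smooth and satisfies $\Delta\phi=B$.

**Step 2: the gauge.** The field $X=A-\nabla^\perp\phi$ is continuous on $\overline\Omega$, and smooth and curl-free in $\Omega$. For $j\ge1$ the outer normal of $\Omega_j$ is $-n$, so
$$\int_{\Gamma_j}X\cdot\tau\,ds=\int_{\Gamma_j}(A\cdot\tau-g-\partial_nU)\,ds=2\pi\alpha_j+\int_{\Omega_j}f\,dx=2\pi\lfloor\alpha_j\rfloor .$$
The circulation of $X$ along any closed curve in $\Omega$ is an integer combination of these numbers, so it lies in $2\pi\mathbb Z$. Thus, for a fixed $x_0\in\Omega$, the function
$$\omega(x)=\exp\Big(i\int_{x_0}^xX\cdot d\ell\Big)$$
is well defined on $\Omega$. It satisfies $|\omega|=1$ and $\nabla\omega=iX\omega$. Hence, for every smooth $v$,
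$$(\nabla-iA)(\omega v)=\omega\,(\nabla-i\nabla^\perp\phi)v. \tag{4}$$

**Step 3: the energy as a boundary integral.** For a polynomial $p(z)\ne0$, set
$$u=\omega\,e^{-\phi}p\quad\text{on }\Omega,\qquad\qquad \rho=e^{-2U}|p|^2\in C^1(\mathbb R^2).$$
Both $u$ and $\nabla u$ are bounded, so $u\in H^1(\Omega)$. Also $|u|^2=e^{-2\psi}\rho$. By (4) and Lemma 3, the integrand of $q(u)$ in $\Omega$ equals $\frac12\Delta|u|^2$. The divergence theorem and the choice of $\psi$ give
$$q(u)=\int_\Gamma\Big(\tfrac12\partial_n(e^{-2\psi}\rho)+g\rho\Big)\,ds=\frac12\int_\Gamma\partial_n\rho\,ds .$$

**Step 4: the sign.** Outside $\overline\Omega$, Lemma 3 applied to $U$, together with (3), shows that $\Delta\rho$ is bounded on bounded sets and that
$$\Delta\rho\ \ge\ -2f\rho\ \ge\ 0. \tag{5}$$
Take $R$ so large that $\overline\Omega\subset D_R$. Step 3 and the divergence theorem on $D_R\setminus\overline\Omega$ give
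$$2q(u)=\int_{\partial D_R}\partial_r\rho\,ds-\int_{D_R\setminus\overline\Omega}\Delta\rho\,dx\ \le\ \int_{\partial D_R}\partial_r\rho\,ds. \tag{6}$$
By (2) and (3), uniformly as $r\to\infty$,
$$\frac{r\,\partial_r\rho}{2\rho}=\operatorname{Re}\frac{zp'(z)}{p(z)}-r\,\partial_rU\ \longrightarrow\ \deg p-F. \tag{7}$$
If $\deg p<F$, then $\partial_r\rho<0$ on $\partial D_R$ for large $R$, and (6) gives $q(u)<0$.

The polynomials of degree less than $F$, together with $0$, form a space of dimension $\lceil F\rceil$. The map $p\mapsto u$ is linear and injective. Hence $N\ge\lceil F\rceil$. ∎

## 4. Proof of Theorem 2

Theorem 1 gives $N\ge\lceil\Phi\rceil$. For the upper bound we separate variables, as in [5], and complete a square. The latter is a standard device; it is used for an annulus in [8].

The disc is simply connected, so after a gauge transformation we may take $A=b(r)r^{-2}x^\perp$. Note that $b\ge0$, $b'=rB$, $b(0)=0$ and $b(R)=\Phi$. Expand $u\in C^\infty(\overline{D_R})$ as $u=\sum_{m\in\mathbb Z}u_m(r)e^{im\theta}$. Then
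$$q(u)=2\pi\sum_{m\in\mathbb Z}q_m(u_m),\qquad q_m(h)=\int_0^R\Big(|h'|^2+\frac{(m-b)^2-r^2B}{r^2}\,|h|^2\Big)\,r\,dr .$$

For $m\le-1$ we have $(m-b)^2\ge(1+b)^2\ge4b\ge r^2B$, so $q_m(u_m)\ge0$.

For $m\ge0$ we have
$$q_m(u_m)=\int_0^R\Big|u_m'-\frac{m-b}{r}\,u_m\Big|^2r\,dr+(m-\Phi)|u_m(R)|^2 .$$
Indeed, the two integrands differ by the derivative of $(m-b)|u_m|^2$. This function vanishes at $r=0$, because $b(0)=0$ and $u_m(0)=0$ for $m\neq0$.

Summing over $m$ gives
$$q(u)\ \ge\ -2\pi\sum_{0\le m<\Phi}(\Phi-m)\,|u_m(R)|^2 .$$
By density and continuity of the trace, this holds for all $u\in H^1(D_R)$. So $q\ge0$ on the common kernel of the $\lceil\Phi\rceil$ linear functionals $u\mapsto u_m(R)$, $0\le m<\Phi$. Hence $N\le\lceil\Phi\rceil$. ∎

This completes the proof of the theorem of [5].

**Remark.** Section 2 of [5] leaves open whether the monotonicity of $B$ can be removed. Theorem 2 weakens it, but it cannot simply be dropped. On the unit disc take $B=20r^8$, so that $b=2r^{10}$ and $\Phi=2$. For $h(r)=r$,
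$$q_{-1}(h)=\int_0^1(2-16r^{10}+4r^{20})\,r\,dr=-\tfrac5{33}<0 .$$
With $\psi=0$, the potential $U$ is radial and $A=\nabla^\perp U$. The trial functions $e^{-U}$ and $ze^{-U}$ of Section 3 then have angular momenta $0$ and $1$. So $q$ takes negative values in three different Fourier modes, and $N\ge3>\lceil\Phi\rceil$.

## 5. Two by-products

The first removes the special role of the outer boundary in Theorem 1.

**Proposition 4.** *If at least one of $\alpha_0,\dots,\alpha_d$ is not an integer, then*
$$N\ \ge\ 1+\sum_{j=0}^d\lfloor\alpha_j\rfloor .$$
*If all of them are integers, then $N\ge\sum_{j=0}^d\alpha_j$.*

*Proof.* This is Theorem 1, except when $\alpha_0\in\mathbb Z$ and $\alpha_k\notin\mathbb Z$ for some $k\ge1$. In that case $F=\sum_{j=0}^d\lfloor\alpha_j\rfloor$, and we may assume $F\ge0$. Formulas (3)–(7) were derived without using the sign of $F$.

Let $p\ne0$ have degree at most $F$. Since $U=F\log r+o(1)$ at infinity, $\rho$ is bounded. By (7),
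$$\limsup_{R\to\infty}\int_{\partial D_R}\partial_r\rho\,ds\le0 .$$
Now (5) and the equality in (6) give $q(u)\le\int_{\Omega_k}f\rho\,dx<0$. Hence $N\ge F+1$. ∎

The second concerns rough domains. In [5, Section 6] the bound for $d=0$ is extended to Dini-smooth boundaries. For the Neumann condition no boundary regularity is needed.

**Proposition 5.** *Let $\Omega\subset\mathbb R^2$ be any bounded, simply connected domain. Let $A\in C^\infty(\Omega;\mathbb R^2)$ have bounded curl $B$. Define $q$, with no boundary term, on $\{u\in L^2(\Omega):(\nabla-iA)u\in L^2(\Omega)\}$. Then the negative spectral subspace of the associated operator has dimension at least $\lceil\Phi\rceil$.*

*Proof.* Let $U$ be the logarithmic potential of $f=B\mathbf 1_\Omega$, and take $\phi=U$. The factor $\omega$ of Step 2 exists because $\Omega$ is simply connected.

Let $p\neq0$ have degree less than $\Phi$, and define $u$ and $\rho$ as in Step 3. Both $u$ and, by (4), $(\nabla-iA)u$ are bounded. So $u$ lies in the form domain.

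Since $\Delta U=f\in L^2$, we have $U\in H^2_{\rm loc}(\mathbb R^2)$ [7, Theorem 9.9]. As $U$ is also $C^1$, it follows that $\rho\in H^2_{\rm loc}(\mathbb R^2)$, and the computation in Lemma 3 holds almost everywhere. In particular $\Delta\rho\ge0$ almost everywhere on $\mathbb R^2\setminus\Omega$. For large $R$, using (7) with $F=\Phi$, we obtain
$$2q(u)=\int_\Omega\Delta\rho\,dx\le\int_{D_R}\Delta\rho\,dx=\int_{\partial D_R}\partial_r\rho\,ds<0 .$$
The variational principle finishes the proof. ∎
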